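\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Op}{\mathbb O'}
\newcommand{\n}{\mathfrak n}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Isoparametric hypersurfaces with eight principal curvatures]
{Isoparametric hypersurfaces with eight principal curvatures in a
pseudo-hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
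\subjclass[2020]{53C50, 53C42, 53B25}
\keywords{Isoparametric hypersurfaces, pseudo-Riemannian space forms,
Hopf pseudo-Riemannian submersions, M\"unzner's theorem, Cartan's formula.}

\begin{abstract}
We construct isoparametric hypersurfaces with eight distinct principal
curvatures in the pseudo-hyperbolic space $H^{15}_7$, by means of the
para-octonionic Hopf submersion. Thus M\"unzner's restriction
$g\in\{1,2,3,4,6\}$ on the number of principal curvatures does not
extend to pseudo-Riemannian space forms. We prove that it does extend
when the shape operator is diagonalizable over $\C$, and that Cartan's
formula holds in every signature with no assumption on the Jordan form.
\end{abstract}
\maketitle

\section{Introduction and the main theorem}\label{s1}

\noindent Isoparametric hypersurfaces of space forms, that is,
hypersurfaces with constant principal curvatures, have been a central
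subject of submanifold geometry since the work of Cartan \cite{cartan}.
Their basic invariant is the number $g$ of distinct principal
curvatures. In this paper, we decide whether the classical restriction
on $g$ remains true for indefinite metrics. We begin with the
Riemannian results and then turn to what is known in other signatures.

Cartan \cite{cartan} found an identity between the principal curvatures
and their multiplicities, which forces $g\le 2$ in Euclidean and
hyperbolic spaces. For the unit sphere, M\"unzner \cite{mun1} proved
that the principal curvatures are $\cot(\tau+j\pi/g)$, $0\le j<g$, and
that their multiplicities satisfy $m_j=m_{j+2}$, with indices modulo
$g$. By a topological argument he then obtained his celebrated theorem
\cite{mun2}:
\begin{equation}\label{e:munzner}
g\in\{1,2,3,4,6\}.
\end{equation}
These statements need no completeness assumption. They underlie the
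classification in spheres, in which the Clifford examples of Ferus,
Karcher and M\"unzner \cite{fkm} play a leading part; see \cite{chi}
and the references there.

The indefinite theory goes back to Nomizu \cite{nomizu}, Hahn
\cite{hahn1} and Magid \cite{magid}. Here the shape operator may have
non-real eigenvalues and non-trivial Jordan blocks. Hahn proved
Cartan's identity at a real principal curvature whose algebraic and
geometric multiplicities agree, and he constructed indefinite versions
of the Clifford examples and of the homogeneous ones
\cite{hahn1,hahn2}. Lorentzian hypersurfaces were studied further in
\cite{xiao,dds}, and four-dimensional hypersurfaces of index two in
\cite{sasahara}. To our knowledge, all the known examples satisfy
\eqref{e:munzner}, and it has remained open whether \eqref{e:munzner}
holds in every signature. M\"unzner's proof, which relies on positivity
and compactness, does not apply.

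Our starting point is the work of B\u adi\c toiu \cite{bad}, who used
Clifford structures to classify the pseudo-Riemannian submersions with
connected totally geodesic fibres from pseudo-hyperbolic spaces. His
list contains a Hopf submersion $\pi_{\Op}:H^{15}_7\to H^8_4(-4)$,
built from the para-octonions. Lifting through a Hopf map between space
forms doubles $g$; this is how Miyaoka \cite{miyaoka} obtained the
hypersurfaces with $g=6$ in $S^7$ from those with $g=3$ in $S^4$. The
round sphere $S^8$ has only examples with $g\le2$. We find that $H^8_4$
contains hypersurfaces with $g=4$ and multiplicities $1,2,2,2$, and
this leads to our main result.

\begin{theorem}\label{t:main}
\begin{itemize}
\item[$(a)$] The pseudo-hyperbolic space $H^{15}_7$ contains
isoparametric hypersurfaces with $g=8$. Their principal curvatures are
the real numbers $\cot(\tau-s_0)$, where $s_0$ is a constant and $\tau$
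runs through
\[
0,\quad \beta,\quad \frac\pi4,\quad \frac\pi2-\beta,\quad \frac\pi2,\quad
\frac\pi2+\beta,\quad \frac{3\pi}4,\quad \pi-\beta,
\]
with $\beta=\frac12\arccos\sqrt{3/5}$. The multiplicities are
$1,2,2,2,1,2,2,2$, and the Jordan form of the shape operator is
constant.
\item[$(b)$] If the shape operator of an isoparametric hypersurface of
a pseudo-Riemannian space form is diagonalizable over $\C$ at every
point, then $g\in\{1,2,3,4,6\}$.
\end{itemize}
\end{theorem}

The equal spacing and the relation $m_j=m_{j+2}$ already fail for a
five-dimensional hypersurface of index two (Theorem \ref{t:base}).
Cartan's identity, on the other hand, always holds: both of Hahn's
hypotheses can be removed.

\begin{theorem}\label{t:cartan}
Let $M$ be an isoparametric hypersurface of a pseudo-Riemannian space
form of curvature $\kappa$, with unit normal $\xi$ and
$\eps=\ip\xi\xi$. Then every principal curvature $\lambda\in\C$
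satisfies
\begin{equation}\label{e:cartan}
\sum_{\mu\ne\lambda}m_\mu\,\frac{\kappa+\eps\lambda\mu}{\lambda-\mu}=0,
\end{equation}
where $\mu$ runs through the other principal curvatures and $m_\mu$ is
the algebraic multiplicity.
\end{theorem}

The paper is arranged as follows. Section \ref{s2} fixes the notation.
In \S\ref{s3}, we describe two kinds of pseudo-Riemannian submersions:
the Hopf submersion $\pi_{\Op}$, and a family of submersions attached
to graded nilpotent Lie algebras. In \S\ref{s4}, the second kind is
used to construct the hypersurfaces in the base of $\pi_{\Op}$. Theorem
\ref{t:cartan} is proved in \S\ref{s5}, and \S\ref{s6} treats
diagonalizable shape operators. In \S\ref{s7}, we complete the proof of
Theorem \ref{t:main} and solve the compatibility problem for the
non-null d'Alembert--Hamilton system in all dimensions. The proof of
Theorem \ref{t:main}$(a)$ does not depend on \S\ref{s5} and
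\S\ref{s6}.

\section{Preliminaries}\label{s2}

Let $\R^{m+1}_q$ be the pseudo-Euclidean space of index $q$, and let
$S^m_q=\{x\in\R^{m+1}_q\mid\ip xx=1\}$ be the unit pseudo-sphere.
Reversing the sign of the metric turns $S^m_q$ into the
pseudo-hyperbolic space $H^m_{m-q}$ of curvature $-1$ and does not
change shape operators. We may therefore work with $S^{15}_8$ and
$S^8_4$ in place of $H^{15}_7$ and $H^8_4$. We write
$\Delta=\operatorname{div}\na$, and $r=\sqrt{\ip xx}$ where
$\ip xx>0$.

All hypersurfaces are smooth, connected and non-degenerate;
completeness is neither assumed nor claimed. Let $M^n$ be a
hypersurface of a space form of curvature $\kappa$, with unit normal
$\xi$, sign $\eps=\ip\xi\xi$ and shape operator $S=-\na\xi$. The Gauss
equation reads
\begin{equation}\label{e:gauss}
R(X,Y)Z=\kappa\big(\ip YZX-\ip XZY\big)+\eps\big(\ip{SY}ZSX-\ip{SX}ZSY\big),
\end{equation}
and the Codazzi equation says that $C(X,Y,Z)=\ip{(\na_XS)Y}Z$ is
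totally symmetric.

\begin{defn}
The \emph{principal curvatures} of $M$ are the complex roots of the
characteristic polynomial of $S$, and their \emph{multiplicities} are
the algebraic ones. The hypersurface is \emph{isoparametric} if this
polynomial is the same at all points.
\end{defn}

\begin{remark}\label{r:jordan}
Magid \cite{magid} requires the minimal polynomial to be constant. The
ranks of the operators $(S-\lambda)^j$ are lower semicontinuous, so the
Jordan form of an isoparametric hypersurface is locally constant on a
dense open set. Hence the choice of definition does not affect the
possible principal curvatures and multiplicities.
\end{remark}

The next lemma is the standard way of reading the principal curvatures
from the mean curvatures of parallel hypersurfaces (cf.\
\cite{cartan,hahn1}).

\begin{lemma}\label{l:density}
Let $\theta(t)=c\prod_{j}\sin^{m_j}(t-\tau_j)$, where $c\neq0$, the
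real numbers $\tau_j$ are distinct modulo $\pi$, and the $m_j$ are
positive integers with sum $n$. Let $t$ be a function on an open subset
of $\{\ip xx>0\}\subset\R^{n+2}_q$ which is constant along rays and
satisfies $\theta(t)\ne0$ and
\begin{equation}\label{e:density}
r^2\ip{\na t}{\na t}=1,\qquad r^2\Delta t=\theta'(t)/\theta(t).
\end{equation}
Then each component of $\{t=t_0\}\cap S^{n+1}_q$ is an isoparametric
hypersurface of $S^{n+1}_q$, with principal curvatures
$\cot(\tau_j-t_0)$ of multiplicities $m_j$.
\end{lemma}

\begin{proof}
On $S^{n+1}_q$, the gradient and the Laplacian of $t$ agree with those
of its restriction. The integral curves of the unit field $\xi=\na t$
are geodesics. So its flow sends a point $x$ of the level set to
$x\cos s+\xi\sin s$, and multiplies the volume element by
$\det(\cos s-\sin s\,S)$. The logarithmic derivative of this factor is
$\operatorname{div}\xi=\Delta t$. Therefore, for small $s$,
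\[
\det(\cos s-\sin s\,S)=\frac{\theta(t_0+s)}{\theta(t_0)}
=\prod_j\big(\cos s-\sin s\cot(\tau_j-t_0)\big)^{m_j}.\qedhere
\]
\end{proof}

\section{The construction of the pseudo-Riemannian submersions}\label{s3}

\subsection{The para-octonionic Hopf submersion}
Let $\Op$ be the algebra of para-octonions, or split octonions. Its
norm form $|x|^2=x\bar x$ has signature $(4,4)$, and
\begin{equation}\label{e:oct}
|xy|^2=|x|^2|y|^2,\qquad (xb)\bar b=|b|^2x,\qquad
\ip{xb}y=\ip x{y\bar b}=\ip b{\bar xy}.
\end{equation}
With the product metrics, $\Op\times\Op=\R^{16}_8$ and
$\R\times\Op=\R^9_4$. Consider the map
\[
\Phi:\R^{16}_8\to\R^9_4,\qquad \Phi(x,y)=(|x|^2-|y|^2,\ 2\bar xy).
\]
Up to the sign of the metrics, the restriction of $\Phi/2$ to
$S^{15}_8$ is the submersion $\pi_{\Op}$ of \cite[\S3.3]{bad}. The
properties that we need follow from its Clifford structure.

\begin{lemma}\label{l:hopf}
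We have $\ip{\Phi(z)}{\Phi(z)}=\ip zz^2$. If $h$ is a smooth function
on an open subset of $\R^9_4$ and $\tilde h=h\circ\Phi$, then
\[
\ip{\na\tilde h}{\na\tilde h}=4\ip zz\,\ip{\na h}{\na h}\circ\Phi,\qquad
\Delta\tilde h=4\ip zz\,(\Delta h)\circ\Phi.
\]
\end{lemma}

\begin{proof}
The first identity follows from $|\bar xy|^2=|x|^2|y|^2$. For
$w=(s,b)\in\R\times\Op$, set
\[
J_w(x,y)=(sx+y\bar b,\ xb-sy).
\]
By \eqref{e:oct}, $J_w$ is self-adjoint and traceless,
$J_w^2=\ip ww\,\mathrm{Id}$, and the component $\Phi_w=\ip\Phi w$
equals $\ip{J_wz}z$. Thus $\na\Phi_w=2J_wz$, which gives
$\Delta\Phi_w=0$ and $\ip{\na\Phi_w}{\na\Phi_{w'}}=4\ip w{w'}\ip zz$.
The chain rule finishes the proof.
\end{proof}

\subsection{The submersions attached to graded nilpotent algebras}
Let
\[
V=V_{-2}\oplus V_{-1}\oplus V_0\oplus V_1\oplus V_2
\]
be a pseudo-Euclidean space with $\ip{V_i}{V_j}=0$ whenever
$i+j\neq0$. We allow $V_{\pm2}=0$, and we put $V_j=0$ for $|j|>2$. Then
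$V_0$ is non-degenerate, $V_i$ is dual to $V_{-i}$, and
$V_+=V_1\oplus V_2$ is totally null.

\begin{defn}
A Lie subalgebra $\n=\n_1\oplus\n_2$ of $\mathfrak{so}(V)$ is
\emph{admissible} if $\n_iV_j\subset V_{j-i}$ and
$\dim\n_i=\dim V_{-i}$ for $i=1,2$ and all $j$. For $p\in V_0$ we
define $M_i(p):\n_i\to V_{-i}$ by $M_i(p)X=Xp$, and, after fixing
bases, we set
\[
P(p)=\det M_1(p)\,\det M_2(p).
\]
An empty determinant is equal to $1$.
\end{defn}

Let $N\subset SO(V)$ be the connected group of an admissible algebra
$\n$, and let
\[
\Psi:N\times V_0\times V_+\to V,\qquad \Psi(A,p,y)=A(p+y).
\]
We note that
\begin{equation}\label{e:cone}
\ip{\Psi}{\Psi}=\ip pp,\qquad \Psi(A,sp,sy)=s\Psi(A,p,y).
\end{equation}
We denote the gradient and the Laplacian of $V_0$ by $\na^0$ and
$\Delta^0$.

\begin{proposition}\label{p:radial}
The map $\Psi$ is a local diffeomorphism wherever $P(p)\ne0$. Regard
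$(A,p,y)$ as local coordinates on $V$ there. Then every smooth function
$h$ of $p$ alone satisfies
\begin{equation}\label{e:radial}
\ip{\na h}{\na h}=\ip{\na^0h}{\na^0h},\qquad
\Delta h=\Delta^0h+2\ip{\na^0\log|P|}{\na^0h}.
\end{equation}
In particular, the locally defined map $\Psi(A,p,y)\mapsto p$ is a
pseudo-Riemannian submersion.
\end{proposition}

\begin{proof}
Identify $T_AN$ with $\n$ by left translation. Then
\begin{equation}\label{e:dpsi}
A^{-1}d\Psi(X,\dot p,\dot y)=X(p+y)+\dot p+\dot y.
\end{equation}
For $X\in\n_i$, the vector $Xp$ lies in $V_{-i}$, and $Xy$ lies in the
sum of the $V_j$ with $j>-i$. So \eqref{e:dpsi} is block triangular,
with diagonal blocks $M_2(p)$, $M_1(p)$ and the identity of
$V_0\oplus V_+$. This proves the first assertion. It also shows that
the volume element of $V$ is a constant multiple of
$|P(p)|\,dA\,dp\,dy$, where $dA$ is a left Haar measure.

Fix $b\in V_0$, let $h_b=\ip bp$, and write $y=y_1+y_2$ with
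$y_i\in V_i$. Since the $M_i(p)$ are invertible, there are unique
vectors $w_i=w_i(p,y)\in V_i$ such that
\begin{equation}\label{e:w}
\begin{aligned}
\ip{w_1}{Xp}&=\ip{y_1}{Xb}&&\text{for all }X\in\n_1,\\
\ip{w_2}{Xp}&=\ip{y_2}{Xb}-\ip{w_1}{Xy_1}&&\text{for all }X\in\n_2.
\end{aligned}
\end{equation}
Put $w=w_1+w_2$. By the grading and the skew-symmetry of $X$, the
equations \eqref{e:w} say that $\ip{b+w}{X(p+y)}=0$ for every
$X\in\n$. Also $\ip{b+w}{\dot p+\dot y}=\ip b{\dot p}$. Comparing with
\eqref{e:dpsi}, we obtain
\[
\na h_b=A(b+w)=d\Psi(0,b,w).
\]
Hence $\ip{\na h_b}{\na h_{b'}}=\ip b{b'}$ for all $b,b'\in V_0$.
Taking the divergence with respect to $|P|\,dA\,dp\,dy$, we get
\[
\Delta h_b=\partial_b\log|P|+\tr\frac{\partial w_1}{\partial y_1}
+\tr\frac{\partial w_2}{\partial y_2}.
\]
By \eqref{e:w}, $w_1$ does not depend on $y_2$, and
$\partial w_i/\partial y_i$ is the transpose of $M_i(b)M_i(p)^{-1}$.
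As $M_i$ is linear in $p$, the trace of this operator is
$\partial_b\log|\det M_i|$. Thus $\Delta h_b=2\,\partial_b\log|P|$.
This proves \eqref{e:radial} for linear functions, and the chain rule
gives the general case.
\end{proof}

\begin{remark}
Formula \eqref{e:radial} is modelled on Harish-Chandra's formula for
the radial part of the Laplacian of a semisimple Lie algebra \cite{hc}.
There $V_0$ is a Cartan subalgebra, $V_0\oplus V_+$ is a Borel
subalgebra and $P$ is the product of the positive roots. The point of
Proposition \ref{p:radial} is that only the nilpotent algebra $\n$ is
needed.
\end{remark}

\section{The hypersurfaces of the base space}\label{s4}

We now exhibit admissible algebras for which $\dim V_0=3$ and $P$ is a
zonal harmonic of degree two or three. Let
\[
L_2(x)=(3x^2-1)/2,\qquad L_3(x)=(5x^3-3x)/2
\]
be the Legendre polynomials. Fix $k\in\{2,3\}$ and $\delta=\pm1$, and
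put $c=1$ if $k=2$ and $c=3$ if $k=3$. Let $V_0$ have an orthogonal
basis $a,u,v$ with
\[
\ip aa=1,\qquad\ip uu=c/2,\qquad\ip vv=\delta c/2.
\]
Let $V$ be the orthogonal sum of $V_0$ and of a space with basis
$e_1,\dots,e_k$, $f_1,\dots,f_k$, where $\ip{e_i}{f_i}=1$ and all other
products of these basis vectors vanish. If $k=2$, we set $e_3=f_3=0$ in
the formulas below. The grading is
\[
V_1=\mathrm{span}\{e_1,e_2\},\quad V_2=\R e_3,\quad
V_{-1}=\mathrm{span}\{f_1,f_2\},\quad V_{-2}=\R f_3.
\]
For $x,y\in V$, define $x\wedge y\in\mathfrak{so}(V)$ by
$(x\wedge y)z=\ip xzy-\ip yzx$. Set
\begin{align*}
X_1&=(a+u)\wedge f_1+v\wedge f_2+e_2\wedge f_3,\\
X_2&=\delta v\wedge f_1+(a-u)\wedge f_2-e_1\wedge f_3,
\end{align*}
and $\n_1=\mathrm{span}\{X_1,X_2\}$. If $k=2$, let $\n_2=0$. If $k=3$,
let $\n_2=\R X_3$, where
\[
X_3=a\wedge f_3-f_1\wedge f_2.
\]
On the open cone $\{p\in V_0\mid\ip pp>\ip ap^2\}$ we define
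$t\in(0,\pi)$ by $\ip ap=r\cos t$, with $r^2=\ip pp$.

\begin{lemma}\label{l:algebra}
The space $\n=\n_1\oplus\n_2$ is an admissible algebra, and
$P=r^kL_k(\cos t)$.
\end{lemma}

\begin{proof}
The conditions on degrees and dimensions are clear. For $p\in V_0$ we
have
\begin{equation}\label{e:action}
X_1p=\ip{a+u}pf_1+\ip vpf_2,\qquad
X_2p=\delta\ip vpf_1+\ip{a-u}pf_2.
\end{equation}
Moreover $X_1e_1=-(a+u)$, $X_1f_2=f_3$, $X_2f_1=-f_3$, and
$X_1f_1=X_2f_2=X_1f_3=X_2f_3=0$. From the rule
$[X,x\wedge y]=Xx\wedge y+x\wedge Xy$ we get
\begin{align*}
[X_1,X_2]&=\tfrac c2\,f_2\wedge f_1+(1-\tfrac c2)f_1\wedge f_2
+(a-u)\wedge f_3+(a+u)\wedge f_3\\
&=(1-c)f_1\wedge f_2+2a\wedge f_3.
\end{align*}
This is $0$ for $k=2$ and $2X_3$ for $k=3$. In the second case,
\[
[X_1,X_3]=f_1\wedge f_3-f_1\wedge f_3=0,\qquad
[X_2,X_3]=f_2\wedge f_3+f_3\wedge f_2=0.
\]
So $\n$ is abelian for $k=2$, and it is a Heisenberg algebra for $k=3$.

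Since $\ip pp=\ip ap^2+\frac2c\big(\ip up^2+\delta\ip vp^2\big)$,
equation \eqref{e:action} gives
\[
\det M_1(p)=\ip ap^2-\ip up^2-\delta\ip vp^2
=r^2\big(\cos^2t-\tfrac c2\sin^2t\big).
\]
For $k=2$ this is $r^2L_2(\cos t)$. For $k=3$ we have
$X_3p=\ip apf_3$, so $\det M_2(p)=r\cos t$ and the product is
$r^3L_3(\cos t)$.
\end{proof}

Put $\alpha_2=\arccos\sqrt{1/3}$, $\alpha_3=\arccos\sqrt{3/5}$ and
$\theta_k(t)=\sin t\;L_k(\cos t)^2$. Up to positive constant factors,
\begin{equation}\label{e:theta}
\begin{aligned}
\theta_2(t)&=\sin t\,\sin^2(t-\alpha_2)\,\sin^2(t-\pi+\alpha_2),\\
\theta_3(t)&=\sin t\,\sin^2(t-\alpha_3)\,\sin^2(t-\tfrac\pi2)\,
\sin^2(t-\pi+\alpha_3).
\end{aligned}
\end{equation}

\begin{theorem}\label{t:base}
Regard $t$ as a local function on $V$, by means of $\Psi$, near a point
where $\theta_k(t)\ne0$. Then $t$ is constant along rays and satisfies
\eqref{e:density} with $\theta=\theta_k$. Consequently, for every
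$t_0\in(0,\pi)$ with $\theta_k(t_0)\neq0$, there are isoparametric
hypersurfaces with principal curvatures $\cot(\tau-t_0)$ as follows:
\begin{itemize}
\item[$(a)$] for $k=2$, in $S^6_2$ and in $S^6_3$, with
$\tau=0,\alpha_2,\pi-\alpha_2$ and multiplicities $1,2,2$;
\item[$(b)$] for $k=3$, in $S^8_3$ and in $S^8_4$, with
$\tau=0,\alpha_3,\pi/2,\pi-\alpha_3$ and multiplicities $1,2,2,2$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{e:cone}, $t$ is constant along the rays of $V$, and $r$ has
the same meaning on $V$ and on $V_0$. For either sign $\delta$, the
operator $\Delta^0$ acts on functions of $x=r\cos t$ and
$\rho=r\sin t$ as
$\partial_x^2+\partial_\rho^2+\rho^{-1}\partial_\rho$, and the
gradients of $x$ and $\rho$ are orthonormal and space-like. Hence
$r^2\ip{\na^0t}{\na^0t}=1$ and $r^2\Delta^0t=\cot t$. Proposition
\ref{p:radial} and Lemma \ref{l:algebra} give $r^2\ip{\na t}{\na t}=1$
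and
\[
r^2\Delta t=\cot t+2\,\frac d{dt}\log|L_k(\cos t)|
=\frac{\theta_k'(t)}{\theta_k(t)}.
\]
The space $V$ has dimension $2k+3$. Its index is $k$ if $\delta=1$ and
$k+1$ if $\delta=-1$. Now Lemma \ref{l:density} and \eqref{e:theta}
give $(a)$ and $(b)$.
\end{proof}

\begin{remark}
For these hypersurfaces, \eqref{e:cartan} is Stieltjes' equilibrium
condition for the zeros of $L_k$. For instance, at $\tau=\alpha_3$ it
reads $2\cot\alpha_3=3\tan\alpha_3$. The two configurations of angles
are known in the theory of Calogero--Moser operators. They are those of
the deformed root systems $A_2(m)$ and $C_2(m,l)$ of Chalykh, Feigin
and Veselov \cite{cfv}, taken at $m=1/2$ and $l=1$.
\end{remark}

\section{The Cartan formula}\label{s5}

The usual proofs of Cartan's formula use an eigenspace distribution or
a focal submanifold, and both may be degenerate here. We use the
resolvent of $S$ instead.

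\begin{proof}[Proof of Theorem \ref{t:cartan}]
Fix a point of $M$. For self-adjoint endomorphisms $A,B,E$ of the
complexified tangent space, put
\[
[A,B,E]=C_{ijk}\,C_{i'j'k'}\,A^{ii'}B^{jj'}E^{kk'},\qquad
\{A,B\}=A^{ij}B^{kl}\,\na_i\na_jS_{kl},
\]
where indices are raised with the metric. The first expression is
symmetric in $A,B,E$. By the Codazzi equation and the Ricci identity,
\[
\ip{(\na^2_{X,X}S)Y}Y-\ip{(\na^2_{Y,Y}S)X}X
=\ip{R(X,Y)SX}Y-\ip{R(X,Y)X}{SY}.
\]
Let $A$ and $B$ be rational functions of $S$. We contract the two
arguments $X$ with $A$ and the two arguments $Y$ with $B$, and insert
\eqref{e:gauss}. The terms $\tr(ABS)$ and $\tr(ABS^3)$ cancel, and we
are left with
\begin{equation}\label{e:ricci}
\begin{aligned}
\{A,B\}-\{B,A\}={}&\kappa\big(\tr A\,\tr(BS)-\tr(AS)\,\tr B\big)\\
&+\eps\big(\tr(AS)\,\tr(BS^2)-\tr(AS^2)\,\tr(BS)\big).
\end{aligned}
\end{equation}

For $z\in\C$ outside the spectrum, let $G=(z-S)^{-1}$. The function
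$\det(z-S)$ is constant on $M$, so $\tr(G\,\na_YS)=0$ for all $Y$. As
$\na_XG=G(\na_XS)G$, a second differentiation gives
\[
\tr(G\,\na^2_{X,Y}S)=-\tr\big(G(\na_XS)G(\na_YS)\big).
\]
Thus $\{A,G\}=-[A,G,G]$ for every $A$. We differentiate this in $z$
with $A$ fixed. Since $dG/dz=-G^2$, we get
$\{A,G^2\}=-2[A,G,G^2]$. Therefore
\[
\{G^2,G\}-\{G,G^2\}=[G,G,G^2]=-\frac13\,\frac d{dz}[G,G,G].
\]
This is the derivative of a rational function of $z$, so all its
residues vanish. The traces in \eqref{e:ricci} depend only on the
eigenvalues and their algebraic multiplicities, so the same function
equals
\[
\sum_{\lambda\neq\mu}m_\lambda m_\mu\,
\frac{(\mu-\lambda)(\kappa+\eps\lambda\mu)}{(z-\lambda)^2(z-\mu)},
\]
where the sum is over ordered pairs of principal curvatures. Its
residue at a principal curvature $\lambda$ is $2m_\lambda$ times the
left-hand side of \eqref{e:cartan}.
\end{proof}

\begin{corollary}\label{c:spectrum}
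In the setting of Theorem \ref{t:cartan}, the following hold.
\begin{itemize}
\item[$(a)$] If $\kappa=0$, then there is at most one non-zero
principal curvature.
\item[$(b)$] If $\kappa\ne0$ and $\lambda^2=-\eps\kappa$ for some
principal curvature $\lambda$, then $g=1$.
\item[$(c)$] If $\eps\kappa>0$, then all principal curvatures are real.
If $\eps\kappa<0$, then at most two of them are real.
\end{itemize}
\end{corollary}

\begin{proof}
$(a)$ Take a non-zero principal curvature $\lambda$ of least modulus.
Then \eqref{e:cartan} becomes
$\sum_{\mu\ne0,\lambda}m_\mu(\lambda/\mu-1)^{-1}=0$. Every term has
negative real part, so the sum is empty.

$(b)$ In this case each fraction in \eqref{e:cartan} equals
$-\eps\lambda\neq0$.

$(c)$ We may assume $g\ge2$. Choose $\omega\in\C$ with
$\omega^2=-\eps\kappa$. By $(b)$, the numbers
$w_\lambda=(\lambda+\omega)/(\lambda-\omega)$ are finite and non-zero.
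Formula \eqref{e:cartan} becomes
$\sum_{\mu\neq\lambda}m_\mu(w_\mu+w_\lambda)/(w_\mu-w_\lambda)=0$,
whose real part is
\[
\sum_{\mu\ne\lambda}m_\mu\,
\frac{|w_\mu|^2-|w_\lambda|^2}{|w_\mu-w_\lambda|^2}=0.
\]
Taking $|w_\lambda|$ maximal, we see that all the $w_\mu$ have the same
modulus. If $\omega$ is real, then at most two of them are real, which
is the second claim. If $\omega$ is imaginary, then
$|w_{\bar\mu}|=1/|w_\mu|$. So the common modulus is $1$, and every
$\mu$ is real.
\end{proof}

\section{The diagonalizable case}\label{s6}

We follow M\"unzner's scheme \cite{mun1,mun2} on the complex sphere.
Two of his steps have to be replaced: the polynomiality of the defining
function, which he derives from the vanishing of a sum of squares, and
the topology of compact focal manifolds. For the second we use the
following part of a theorem of Grove and Halperin.

\begin{theorem}[{\cite[Theorem 1.3 and Table 1.4]{gh}}]\label{t:gh}
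Let $B_-\leftarrow E\to B_+$ be maps of path-connected spaces whose
homotopy fibres are weakly equivalent to spheres of positive dimensions
$m_0$ and $m_1$. Then the homotopy fibre of the inclusion of $E$ in the
double mapping cylinder has the rational cohomology algebra of
$Z\times\Omega S^{d+1}$, where $Z$ has finite-dimensional rational
cohomology and
\[
2d/(m_0+m_1)\in\{1,2,3,4,6\}.
\]
The values $3$, $4$ and $6$ occur only for even $d$.
\end{theorem}

\begin{theorem}\label{t:diag}
Let $M^n$ be an isoparametric hypersurface of a space form of curvature
$\kappa\ne0$, with $g\ge2$, whose shape operator is everywhere
diagonalizable over $\C$. Then its principal curvatures are
$\sqrt{\eps\kappa}\,\cot(\tau_0+j\pi/g)$, $0\le j<g$, for some
$\tau_0\in\C$, the multiplicities satisfy $m_j=m_{j+2}$, and
$g\in\{2,3,4,6\}$.
\end{theorem}

\begin{proof}
Let $Q=\{z\in\C^{n+2}\mid\ip zz=1\}$, where $\ip\cdot\cdot$ is the
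standard complex bilinear form. This is a holomorphic Riemannian
manifold which is homotopy equivalent to $S^{n+1}$, and its exponential
map is defined on all of $TQ$. The proof has five steps.

\medskip
{\bf Step 1. Complexification.} Let $\chi$ be the minimal polynomial of
$S$, and let $\Pi_\lambda$ be the projections onto the eigenspaces.
Write $M$ locally as the graph of a function in analytic coordinates.
The entries of $\chi(S)=0$ form an analytic second-order system
$\mathcal E_\nu=0$ for this function. Up to a non-zero factor, the
principal symbol of its linearization at a covector $\ip\zeta\cdot$ is
\[
\sum_\lambda\chi'(\lambda)\,\ip{\Pi_\lambda\zeta}\cdot\,\Pi_\lambda\zeta,
\]
which vanishes only for $\zeta=0$. Let $\sigma_\nu$ be the entries of
this symbol at a given point. Then
$\sum_\nu\sigma_\nu(\partial)\mathcal E_\nu=0$ is a scalar analytic
equation of order four, and it is elliptic near that point. Smooth
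solutions of analytic elliptic equations are analytic \cite{morrey}, so
$M$ is real analytic.

We complexify a germ of $M$ and rescale the bilinear form. This gives a
non-degenerate complex hypersurface of $Q$, again denoted by $M$, with
$\ip\xi\xi=1$. Its shape operator is diagonalizable, and the
eigenvalues are the original ones divided by $\sqrt{\eps\kappa}$. By
Corollary \ref{c:spectrum}$(b)$ none of them is $\pm i$. So they can be
written as $\cot\tau_j$, $0\le j<g$, with $\tau_j\in\C$ distinct modulo
$\pi$.

\medskip
{\bf Step 2. The focal submanifolds.} For $x\in M$ and $s\in\C$, put
\[
\gamma_s(x)=x\cos s+\xi\sin s,\qquad \eta_s(x)=-x\sin s+\xi\cos s.
\]
The differential $d\gamma_s=\cos s-\sin s\,S$ acts on the $i$-th
eigenspace as the scalar $\sin(\tau_i-s)/\sin\tau_i$. Hence
$\gamma_{\tau_j}$ is locally a submersion onto a non-degenerate
submanifold $B_j\subset Q$ of codimension $m_j+1$. The immersion
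$(\gamma_{\tau_j},\eta_{\tau_j})$ identifies $M$ locally with an open
subset of the unit normal bundle of $B_j$. The shape operator of $B_j$
in the direction $\eta_{\tau_j}$ has the eigenvalues
$\cot(\tau_i-\tau_j)$, $i\ne j$, with multiplicities $m_i$.

The unit vectors of a normal space form a connected complex manifold,
because $m_j\ge1$. So all of them give the same characteristic
polynomial. Comparing $\eta_{\tau_j}$ with $-\eta_{\tau_j}$, we see
that the reflection $\tau\mapsto2\tau_j-\tau$ of $\C/\pi\mathbb Z$
preserves the set $\{\tau_i\}$ and the multiplicities. The translations
by $2(\tau_i-\tau_j)$ then have finite order, so the differences
$\tau_i-\tau_j$ are real. If the $\tau_j$ are numbered in cyclic order,
the reflection in $\tau_j$ exchanges $\tau_{j-1}$ and $\tau_{j+1}$. We
may thus take
\begin{equation}\label{e:spacing}
\tau_j=\tau_0+t_j,\quad t_j=j\pi/g,\qquad m_{j-1}=m_{j+1},\qquad
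2n=g(m_0+m_1).
\end{equation}

\medskip
{\bf Step 3. The defining polynomial.} On $M\times\C^2$, consider
\[
\Theta(x,a,b)=a\gamma_{\tau_0}(x)+b\eta_{\tau_0}(x),\qquad
H(x,a,b)=\tfrac12\big((a+ib)^g+(a-ib)^g\big).
\]
For $(a,b)=(r\cos t,r\sin t)$, we have $\Theta=r\gamma_{\tau_0+t}(x)$
and $H=r^g\cos gt$. The Jacobian of $\Theta$ is a non-zero constant
multiple of
\[
W(a,b)=\prod_j(a\sin t_j-b\cos t_j)^{m_j}.
\]
Near a point with $W\ne0$ and $r=1$, define a holomorphic function $F$
by $F\circ\Theta=H$. We claim that $F$ is a polynomial.

Let $D$ be a partial derivative of order $g+1$ on $\C^{n+2}$. The
pull-back by $\Theta$ of a constant vector field has coefficients which
are polynomial in $(a,b)$ after multiplication by $W$, and it lowers
the degree of homogeneity in $(a,b)$ by one. So $(DF)\circ\Theta$
extends to a function $K(x,a,b)$ which, for fixed $x$, is rational and
homogeneous of degree $-1$, with poles at most on the $g$ lines $W=0$.

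Since $B_j$ is non-degenerate, its normal exponential map is a local
biholomorphism along the zero section. Thus the formula
\[
\tilde F(r\exp v)=(-1)^jr^g\cos\big(g\sqrt{\ip vv}\big),
\]
for $r$ near $1$ and small $v$ normal to $B_j$, defines a holomorphic
function near $\gamma_{\tau_j}(x)$ in $\C^{n+2}$. It satisfies
$\tilde F\circ\Theta=H$ near $(x,\cos t_j,\sin t_j)$. Hence
$K=(D\tilde F)\circ\Theta$ is holomorphic there, and $K(x,\cdot,\cdot)$
has no pole along the $j$-th line. A rational function without poles is
a polynomial, and this one has degree $-1$. So $K=0$, and the claim
follows.

Let $f=F|_Q$. On an open subset of $Q$ we have $f=\cos gt$,
$\ip{\na t}{\na t}=1$ and $\Delta t=\theta'(t)/\theta(t)$, where
$\theta(t)=W(\cos t,\sin t)$ is a multiple of
$\sin^{m_0}(gt/2)\cos^{m_1}(gt/2)$. It follows that
\begin{equation}\label{e:cm}
\ip{\na f}{\na f}=g^2(1-f^2),\qquad
\Delta f=-g^2f-\frac{g^2}2\big(m_0(1+f)-m_1(1-f)\big).
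\end{equation}
By analytic continuation, \eqref{e:cm} holds on all of $Q$.

\medskip
{\bf Step 4. The decomposition of $Q$.} Put
\[
Q_\pm=\{\pm f\notin(-\infty,-1]\},\qquad
B_\pm=\{f=\pm1,\ \na f=0\},\qquad E=\{f=0\}.
\]
The open sets $Q_+$ and $Q_-$ cover $Q$. The entire function
$u\mapsto\cos(g\sqrt u)$ maps the star-shaped domain
$\mathcal D=\{t^2:|\mathrm{Re}\,t|<\pi/g\}$ biholomorphically onto
$\C\setminus(-\infty,-1]$. So $f=\cos(g\sqrt u)$ for a holomorphic
function $u:Q_+\to\mathcal D$. By \eqref{e:cm}, the gradient field
$Y=\frac12\na u$ satisfies $\ip YY=u$, and hence $\na_YY=Y$. Its zero
set is $B_+$.

Let $R_s(z)=\exp_z(-sY(z))$. Since $\na_YY=Y$, the flow of $-Y$ at time
$\sigma$ is $R_s$ with $s=1-e^{-\sigma}$, and
\begin{equation}\label{e:retr}
u(R_sz)=(1-s)^2u(z),\qquad Y(R_sz)=-(1-s)\,\partial_sR_sz.
\end{equation}
By the first equation, $R_sz$ stays in $Q_+$ for $0\le s\le1$. By the
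second, $R_s$ is a deformation retraction of $Q_+$ onto $B_+$. As the
image of the holomorphic retraction $R_1$, the set $B_+$ is a complex
submanifold.

At a point of $B_+$, the self-adjoint operator $L=\na Y$ satisfies
$L^2=L$, as one sees by differentiating $\na_YY=Y$, and
$dR_1=\mathrm{Id}-L$. So the tangent space $\ker L$ is non-degenerate.
The normal space $\operatorname{im}L$ has dimension
\[
\tr L=\tfrac12\Delta u=-\Delta f/g^2=m_0+1,
\]
by \eqref{e:cm}. Differentiating the second equation of \eqref{e:retr}
at $s=1$ shows that $v(z)=-\partial_sR_sz|_{s=1}$ is normal to $B_+$.
Moreover $\exp v(z)=z$ and $\ip{v(z)}{v(z)}=u(z)$. Thus $z\mapsto v(z)$
is a holomorphic injection of $Q_+$ into the normal bundle of $B_+$.
The dimensions agree, so its image is an open neighbourhood of the zero
section. On this image, with $t^2=\ip vv$,
\[
f(\exp v)=\cos gt,\qquad
\na f(\exp v)=-\frac{g\sin gt}t\,\frac d{ds}\Big|_{s=1}\exp(sv).
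\]
Both sides are holomorphic on the whole normal bundle, so these
identities hold for every normal vector $v$. If $\ip vv\in\mathcal D$,
they show that $\exp v\in Q_+$ and $v(\exp v)=v$.

We have identified $Q_+$ with the set of normal vectors such that
$\ip vv\in\mathcal D$. Under this identification, $E$ is given by
$\ip vv=(\pi/2g)^2$. So $E\to B_+$ is a fibre bundle whose fibre, a
complex sphere, is homotopy equivalent to $S^{m_0}$. The set
$Q_+\cap Q_-$ consists of the vectors $tv_0$ with $\ip{v_0}{v_0}=1$ and
$0<\mathrm{Re}\,t<\pi/g$, so it is the product of $E$ with a strip. The
same argument applied to $-f$ gives a bundle $E\to B_-$ whose fibre is
homotopy equivalent to $S^{m_1}$. Therefore $Q$ is homotopy equivalent
to the double mapping cylinder of $B_-\leftarrow E\to B_+$. Since $Q$
and the fibres are connected, so are $E$ and $B_\pm$.

\medskip
{\bf Step 5. The value of $g$.} The manifold $B_+$ is a closed complex
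submanifold of $\C^{n+2}$ of dimension $n-m_0$. By the theorem of
Andreotti and Frankel \cite{af}, it has the homotopy type of a CW
complex of dimension at most $n-m_0$. The inclusion
$E\to Q\simeq S^{n+1}$ factors through $B_+$ up to homotopy, so it is
null-homotopic. Its homotopy fibre is therefore
$E\times\Omega S^{n+1}$, and Theorem \ref{t:gh} gives
\[
H^*(E\times\Omega S^{n+1};\mathbb Q)\cong
H^*(Z\times\Omega S^{d+1};\mathbb Q).
\]
Modulo nilpotent elements, the left-hand side is a polynomial algebra
on one generator. This generator has degree $n$ if $n$ is even, and
degree $2n$ if $n$ is odd. The same holds for the right-hand side, with
$d$ in place of $n$.

Put $g'=2d/(m_0+m_1)$, and recall from \eqref{e:spacing} that
$g=2n/(m_0+m_1)$. There are three possibilities. If $n=d$, then $g=g'$.
If $d$ is odd and $n=2d$, then $g=2g'$ with $g'\in\{1,2\}$. If $n$ is
odd and $d=2n$, then $g=g'/2$. In each case the integer $g$ belongs to
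$\{1,2,3,4,6\}$.
\end{proof}

\section{Proof of the main theorem and an application}\label{s7}

\noindent It remains to put the two submersions of \S\ref{s3} together.

\begin{proof}[Proof of Theorem \ref{t:main}]
$(a)$ Take $k=3$ and $\delta=-1$ in \S\ref{s4}, so that $V$ is
isometric to $\R^9_4$. Choose $s_0\in(0,\pi/2)$ with
$\theta_3(2s_0)\neq0$. Let $t$ be the function of Theorem \ref{t:base},
defined near a unit vector $w\in V$ with $t(w)=2s_0$. We identify $V$
with $\R\times\Op$ by a linear isometry which sends $w$ to
$(1,0)=\Phi(1,0)$. Then
\[
\tilde t=\tfrac12\,t\circ\Phi
\]
is defined near the point $(1,0)$ of $S^{15}_8\subset\R^{16}_8$, and it
is constant along rays. By Lemma \ref{l:hopf} and Theorem \ref{t:base},
\[
\ip zz\ip{\na\tilde t}{\na\tilde t}=1,\qquad
\ip zz\,\Delta\tilde t=2\,\frac{\theta_3'(2\tilde t)}{\theta_3(2\tilde t)}.
\]
These are the equations \eqref{e:density} for
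$\theta(s)=\theta_3(2s)$. Because
\[
\sin(2s-\tau)=-2\sin\Big(s-\frac\tau2\Big)\sin\Big(s-\frac\tau2-\frac\pi2\Big),
\]
equation \eqref{e:theta} shows that $\theta$ has the form required in
Lemma \ref{l:density}, with $n=14$. Its zeros modulo $\pi$ are the
eight numbers listed in the theorem, where $\beta=\alpha_3/2$, and
their orders are $1,2,2,2,1,2,2,2$. They are distinct, since
$0<\beta<\pi/4$.

By Lemma \ref{l:density}, the level set $\{\tilde t=s_0\}$ in
$S^{15}_8$ has the stated principal curvatures and multiplicities. By
Remark \ref{r:jordan}, it contains a non-empty connected open subset on
which the Jordan form is constant. Reversing the sign of the metric
turns $S^{15}_8$ into $H^{15}_7$.

$(b)$ If $\kappa=0$, then $g\le2$ by Corollary \ref{c:spectrum}$(a)$.
If $\kappa\neq0$, then either $g=1$ or Theorem \ref{t:diag} applies.
\end{proof}

The \emph{d'Alembert--Hamilton system}
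\begin{equation}\label{e:dh}
\ip{\na u}{\na u}=\eps,\qquad\Delta u=\varphi(u),\qquad\eps=\pm1,
\end{equation}
arises when nonlinear wave equations are reduced to ordinary
differential equations. The functions $\varphi$ for which it has a
solution were determined for three variables by Collins
\cite{collins}. The criterion for four variables, and a necessary
condition for any number of variables, are in Fushchych and Zhdanov
\cite[\S2.1]{fz}. Theorem \ref{t:cartan} gives the answer in every
dimension and signature.

\begin{corollary}
If $u$ solves \eqref{e:dh} near a point of $\R^{n+1}_q$, then, near the
corresponding value of $u$,
\[
\varphi(u)=\frac{\eps m}{u-u_1}
\]
for a constant $u_1$ and an integer $0\le m\le n$. Every such $m$
occurs, provided that $\R^{n+1}_q$ contains a vector of square $\eps$.
\end{corollary}

\begin{proof}
Let $S$ be the shape operator of a level set $\{u=u_0\}$ for
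$\xi=\na u$. The integral curves of $\xi$ are the lines $x+s\xi$, on
which $u=u_0+\eps s$. As in Lemma \ref{l:density},
\[
\frac d{ds}\log\det(1-sS)=\varphi(u_0+\eps s).
\]
So the level set is isoparametric. By Corollary \ref{c:spectrum}$(a)$,
$\det(1-sS)=(1-s\lambda)^m$ for a real $\lambda\neq0$ and some
$0\le m\le n$. This gives the formula, with $u_1=u_0+\eps/\lambda$.
Conversely, take $u=\sqrt{\eps\ip{x'}{x'}}$, where $x'$ is the
projection of $x$ onto a non-degenerate subspace of dimension $m+1$
that contains a vector of square $\eps$.
\end{proof}

\begin{remark}
By the classification in \cite{bad}, a pseudo-Riemannian submersion
with connected totally geodesic fibres from a pseudo-hyperbolic space
onto a space of constant curvature has a base of dimension $2$, $4$ or
$8$. Up to equivalence, $\pi_{\Op}$ is the only one among them whose
base is eight-dimensional and indefinite. So the lifting that produced
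$g=8$ cannot be repeated. We do not know whether $g=5$ or $g=7$ occurs,
nor whether $g$ is bounded independently of the dimension and the
index.
\end{remark}

\begin{thebibliography}{99}

\bibitem{af} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem
on hyperplane sections}, Ann. of Math. (2) \textbf{69} (1959),
713--717.

\bibitem{bad} G. B\u adi\c toiu, \emph{Classification of
pseudo-Riemannian submersions with totally geodesic fibres from
pseudo-hyperbolic spaces}, Proc. London Math. Soc. (3) \textbf{105}
(2012), 1315--1338; arXiv:1001.4490.

\bibitem{cartan} \'E. Cartan, \emph{Familles de surfaces
isoparam\'etriques dans les espaces \`a courbure constante}, Ann. Mat.
Pura Appl. \textbf{17} (1938), 177--191.

\bibitem{cfv} O. A. Chalykh, M. V. Feigin and A. P. Veselov,
\emph{Multidimensional Baker--Akhiezer functions and Huygens'
principle}, Comm. Math. Phys. \textbf{206} (1999), 533--566.

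\bibitem{chi} Q.-S. Chi, \emph{Isoparametric hypersurfaces with four
principal curvatures, IV}, J. Differential Geom. \textbf{115} (2020),
225--301.

\bibitem{collins} C. B. Collins, \emph{Complex potential equations I. A
technique for solution}, Math. Proc. Cambridge Philos. Soc. \textbf{80}
(1976), 165--187.

\bibitem{dds} J. C. D\'\i az-Ramos, M. Dom\'\i nguez-V\'azquez and V.
Sanmart\'\i n-L\'opez, \emph{Isoparametric hypersurfaces in complex
hyperbolic spaces}, Adv. Math. \textbf{314} (2017), 756--805.

\bibitem{fkm} D. Ferus, H. Karcher and H. F. M\"unzner,
\emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math.
Z. \textbf{177} (1981), 479--502.

\bibitem{fz} W. Fushchych and R. Zhdanov, \emph{Symmetries and exact
solutions of nonlinear Dirac equations}, arXiv:math-ph/0609052.

\bibitem{gh} K. Grove and S. Halperin, \emph{Dupin hypersurfaces, group
actions and the double mapping cylinder}, J. Differential Geom.
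\textbf{26} (1987), 429--459.

\bibitem{hahn1} J. Hahn, \emph{Isoparametric hypersurfaces in the
pseudo-Riemannian space forms}, Math. Z. \textbf{187} (1984), 195--208.

\bibitem{hahn2} J. Hahn, \emph{Isotropy representations of semisimple
symmetric spaces and homogeneous hypersurfaces}, J. Math. Soc. Japan
\textbf{40} (1988), 271--288.

\bibitem{hc} Harish-Chandra, \emph{Differential operators on a
semisimple Lie algebra}, Amer. J. Math. \textbf{79} (1957), 87--120.

\bibitem{magid} M. A. Magid, \emph{Lorentzian isoparametric
hypersurfaces}, Pacific J. Math. \textbf{118} (1985), 165--197.

\bibitem{miyaoka} R. Miyaoka, \emph{The linear isotropy group of
$G_2/SO(4)$, the Hopf fibering and isoparametric hypersurfaces}, Osaka
J. Math. \textbf{30} (1993), 179--202.

\bibitem{morrey} C. B. Morrey, Jr., \emph{On the analyticity of the
solutions of analytic non-linear elliptic systems of partial
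differential equations. I}, Amer. J. Math. \textbf{80} (1958),
198--218.

\bibitem{mun1} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen
in Sph\"aren}, Math. Ann. \textbf{251} (1980), 57--71.

\bibitem{mun2} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen
in Sph\"aren. II}, Math. Ann. \textbf{256} (1981), 215--232.

\bibitem{nomizu} K. Nomizu, \emph{On isoparametric hypersurfaces in the
Lorentzian space forms}, Japan. J. Math. (N.S.) \textbf{7} (1981),
217--226.

\bibitem{sasahara} Y. Sasahara, \emph{$4$-dimensional isoparametric
hypersurfaces of index $2$ in the pseudo-Riemannian space forms},
arXiv:2403.11165.

\bibitem{xiao} L. Xiao, \emph{Lorentzian isoparametric hypersurfaces in
$H^{n+1}_1$}, Pacific J. Math. \textbf{189} (1999), 377--397.

\end{thebibliography}

\end{document}
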